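\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\eps}{\varepsilon}

\title{Exact Tur\'an numbers of all linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tur\'an number $\ex(n,H)$ is the largest size of an $n$-vertex graph with no subgraph isomorphic to $H$. In 2021, Yuan and Zhang conjectured a formula for $\ex(n,F)$, valid for all $n\ge |F|$, when $F$ is a disjoint union of paths. They proved it when at most one path has odd order, and Dong, Ning, Yuan and Zhang recently completed the case of two paths. We prove the conjecture in full, allow components of order two as well, and determine all extremal graphs. A conjecture of Bushaw and Kettle follows. The main step is a sharp bound for connected graphs, proved by removing odd paths one at a time.
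\end{abstract}

\section{Introduction}

A graph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$. We write $\ex(n,H)$ for the largest number of edges in an $H$-free graph of order $n$, and $\Ex(n,H)$ for the set of $H$-free graphs attaining it. The path on $k$ vertices is $P_k$, and we call it odd or even according to the parity of $k$. Erd\H{o}s and Gallai proved the inequality below in 1959. The exact value is due to Faudree and Schelp and to Kopylov, and $\Ex(n,P_k)$ is described in \cite{FS}.

\begin{theorem}[\cite{EG,FS,Kop}]\label{thm:path}
If $k\ge2$ and $n=s(k-1)+t$ with $0\le t\le k-2$, then
\[
\ex(n,P_k)=s\binom{k-1}{2}+\binom t2\le \frac{(k-2)n}{2}.
\]
\end{theorem}

We study disjoint unions of paths. The symbols $\cup$ and $\vee$ denote disjoint union and join.

\begin{definition}
A \emph{linear forest} is a graph $F=P_{k_1}\cup\dots\cup P_{k_m}$ with $k_1\ge\dots\ge k_m\ge2$. Put
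\[
N_i=k_1+\dots+k_i,\qquad N=N_m,\qquad d=\sum_{i=1}^m\lfloor k_i/2\rfloor-1.
\]
Let $r$ be the number of odd $k_i$, so that $N=2d+2+r$. Let $\eps=1$ if $r=m$, and $\eps=0$ otherwise. For $F\ne mP_3$ let
\[
S_F(n)=K_d\vee\bigl(K_{1+\eps}\cup\overline{K}_{n-d-1-\eps}\bigr),
\]
and call the displayed $K_d$ the \emph{kernel}. For $F=mP_3$ let $S_F(n)$ be the join of $K_d$ and a maximum matching on $n-d$ vertices. Finally, put
\[
\sigma_F(n)=e(S_F(n)),\qquad c_i(n)=\binom{N_i-1}{2}+\ex(n-N_i+1,P_{k_i}).
\]
\end{definition}

In $S_F(n)$, a copy of $P_{k_i}$ uses at least $\lfloor k_i/2\rfloor$ vertices of $K_d$, so $S_F(n)$ is $F$-free. The union of $K_{N_i-1}$ and a $P_{k_i}$-free graph does not contain $P_{k_1}\cup\dots\cup P_{k_i}$, so it is $F$-free too. Note that $c_1(n)=\ex(n,P_{k_1})$.

Bushaw and Kettle \cite{BK} proved that $\ex(n,F)=\sigma_F(n)$ for $F=mP_k$ and large $n$, and they conjectured that a threshold linear in $N$ suffices. Lidick\'y, Liu and Palmer \cite{LLP} extended the result for large $n$ to all linear forests. Zhu and Chen \cite{ZC} obtained a threshold quadratic in $N$ for forests with no component $P_3$. For the whole range of $n$, Yuan and Zhang proposed that one of the constructions above is always optimal.

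\begin{conjecture}[\cite{YZ21}]\label{conj}
If $k_m\ge3$, $k_1>3$ and $n\ge N$, then
$\ex(n,F)=\max\{c_1(n),\dots,c_m(n),\sigma_F(n)\}$.
\end{conjecture}

They verified it for $r\le1$, for $P_{2\ell+1}\cup P_3$ and for $2P_5$ (see also \cite{BiK}). Dong, Ning, Yuan and Zhang \cite{DNYZ} completed the case $m=2$. Deng, Hou and Zeng settled $3P_7$ and $2P_3\cup P_{2\ell+1}$, and Lai, Ma and Yan treated forests whose components are $P_3$ and $P_2$; see \cite{DNYZ} for these references. The forest $mP_3$ had been dealt with earlier by Yuan and Zhang, and its Tur\'an number was found independently by Campos and Lopes \cite{CL}.

\begin{theorem}[\cite{YZ17}]\label{thm:P3}
Let $F=mP_3$ and $n\ge3m$. Then $\ex(n,F)=\max\{c_m(n),\sigma_F(n)\}$, and each extremal graph is $S_F(n)$ or the union of $K_{3m-1}$ and a maximum matching on the other vertices.
\end{theorem}

We prove Conjecture \ref{conj}, with no restriction on the number or the orders of the paths.

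\begin{theorem}\label{thm:main}
For every linear forest $F$ and every $n\ge N$,
\[
\ex(n,F)=\max\{c_1(n),\dots,c_m(n),\sigma_F(n)\}.
\]
Each extremal graph is $S_F(n)$, or belongs to $\Ex(n,P_{k_1})$, or is $K_{N_i-1}\cup H$ with $2\le i\le m$ and $H\in\Ex(n-N_i+1,P_{k_i})$.
\end{theorem}

This also gives the conjecture of Bushaw and Kettle, which was proved for even $k$ in \cite{YZ21}.

\begin{corollary}\label{cor}
If $F=mP_k$ with $m\ge2$ and $k\ge4$, then $\Ex(n,F)=\{S_F(n)\}$ for all $n\ge 2mk$.
\end{corollary}

Theorem \ref{thm:main} is derived from the following result on connected graphs.

\begin{theorem}\label{thm:conn}
Let $F\neq mP_3$ be a linear forest and let $G$ be a connected $F$-free graph of order $n\ge N$. If
\begin{equation}\label{eq:hyp}
e(G)\ge\max\left\{\binom{N-1}{2},\ \sigma_F(n)\right\},
\end{equation}
then $G=S_F(n)$.
\end{theorem}

\noindent{\bf Our approach.}
The proof in \cite{DNYZ} rests on a stability version of Kopylov's theorem on cycles. We use induction on $r$ instead. Let $P_{2a+1}$ be a shortest odd component of $F$. If a copy of $P_{2a+1}$ in $G$ has $a+1$ vertices of degree at most $d$, then deleting it leaves enough edges for the rest of $F$. To find such a copy we take a longest path $P$ with minimum degree sum. A vertex of $P$ lying between two neighbours of an outside vertex $u$ then has degree at most that of $u$. Either these vertices supply the required copy, or $V(P)$ spans too many non-edges. The deletion may disconnect $G$, and in that case we reroute the copy through the part that has been cut off.

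\medskip
\noindent{\bf Organisation.}
Section \ref{sec:tools} contains the tools on paths, and Section \ref{sec:num} contains some estimates. In Section \ref{sec:red} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:conn}, which is proved in Section \ref{sec:conn}.

\section{Tools on paths}\label{sec:tools}

Graphs are finite and simple. We identify a vertex set with the subgraph it induces, and $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$. An edge \emph{meets} $X$ if it has an end in $X$. We use the following classical results.

\begin{theorem}[\cite{Kop,BGLS}]\label{thm:kop}
A connected $P_k$-free graph of order $n\ge k\ge4$ has at most
$\max\{\binom{k-2}{2}+n-k+2,\ \sigma_{P_k}(n)\}$
edges. Equality is possible only for $K_1\vee(K_{k-3}\cup\overline K_{n-k+2})$ and $S_{P_k}(n)$.
\end{theorem}

\begin{theorem}[\cite{EG}]\label{thm:cycle}
A graph of order $h$ with no cycle longer than $c\ge2$ has at most $c(h-1)/2$ edges.
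\end{theorem}

\begin{lemma}[Ore; see \cite{BC}]\label{lem:ore}
Let $H$ have order $h\ge3$. If $H+vv'$ has a Hamilton cycle and $H$ does not, then $\deg_H v+\deg_H v'\le h-1$. The same holds for Hamilton paths, with the bound $h-2$.
\end{lemma}

Let $\ell_H(v)$ be the number of edges of a longest path in $H$ starting at $v$. The next lemma goes back to \cite{BGLS}. We include its short proof.

\begin{lemma}\label{lem:rooted}
Every graph $H$ satisfies $e(H)\le\frac12\sum_v\ell_H(v)$.
\end{lemma}

\begin{proof}
Use induction on $|H|$, and take a longest path, with $j$ edges. If one of its ends has degree at most $j/2$, delete that end. Otherwise the path is a single edge or, by Lemma \ref{lem:ore}, its vertex set has a Hamilton cycle. In both cases it spans a component on which $\ell_H=j$. This component has at most $j(j+1)/2$ edges, and we delete it.
\end{proof}

In the rest of this section $G$ is connected and $P=v_1\dots v_p$ is a longest path, chosen among all longest paths so that $\sum_i\deg v_i$ is minimum. A vertex outside $P$ is adjacent to no end of $P$ and to no two consecutive vertices, so it has at most $(p-1)/2$ neighbours on $P$. The next lemma isolates the cutting argument behind the degree conditions for path factors in \cite{Joh,CTW,EO}.

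\begin{lemma}\label{lem:greedy}
If $G$ is $F$-free, then at most $N-p-1$ vertices outside $P$ have more than $d$ neighbours on $P$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $F\subseteq G[T\cup U]$ whenever $T$ is a path, $U$ is disjoint from $T$, $|T|+|U|\ge N$, and every vertex of $U$ has at least $\sum_i\lfloor k_i/2\rfloor$ neighbours on $T$. While some vertex of $U$ is adjacent to an end of $T$ or to two consecutive vertices, move it into $T$. If $U$ becomes empty, we are done. Otherwise $|T|\ge2\sum_i\lfloor k_i/2\rfloor+1\ge k_1$, and each vertex of $U$ has at most $\lfloor k_1/2\rfloor$ neighbours among the first $k_1$ vertices of $T$. Use these vertices for $P_{k_1}$ and apply induction to the rest.
\end{proof}

For $v\in P$ let $\bar d(v)$ be the number of non-neighbours of $v$ in $P-v$. Let $\bar e=\frac12\sum_{v\in P}\bar d(v)$ be the number of non-edges in $V(P)$. Given a component $R$ of $G-P$, let $S$ be its set of neighbours on $P$. The path $P$ falls into $|S|+1$ nonempty subpaths when $S$ is removed. We call them the \emph{gaps} of $R$, and a gap is \emph{long} if it has at least two vertices. Let $\rho(R)$ be the number of edges meeting $R$, divided by $|R|$.

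\begin{lemma}\label{lem:pairs}
If $v,v'$ are the first vertices of two gaps of $R$, or the last vertices of two gaps, then $\bar d(v)+\bar d(v')\ge p-1$.
\end{lemma}

\begin{proof}
By symmetry let $v=v_i$ and $v'=v_j$ be first vertices, with $i<j$. Form $H$ from $G[P\cup R]$ by contracting $R$ to a vertex $u$. Then $H$ has no Hamilton path, whereas $H+vv'$ has the Hamilton path $v_1\dots v_{i-1}uv_{j-1}\dots v_iv_j\dots v_p$. Apply Lemma \ref{lem:ore}.
\end{proof}

\begin{lemma}\label{lem:big}
If $|R|\ge2$ and $\rho=\rho(R)$, then $2\rho<\lceil 2p/3\rceil$ and $\bar e\ge(2\rho+1)(p-1)/4$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_\alpha$ be the vertices of $S$ in order. Let $j(x)$ be the maximum of $\ell_R(v)$ over the neighbours $v\in R$ of $x$. By symmetry assume $j:=j(x_1)\le j(x_\alpha)$. Both end gaps then have at least $j+1\ge2$ vertices.

Suppose that $b$ of the $\alpha-1$ inner gaps are long, and that $\beta$ vertices of $S$ have at least two neighbours in $R$. An inner gap next to one of these $\beta$ vertices is long, since it could be replaced by a path through at least two vertices of $R$. Hence $\beta\le b+1$, and $\beta\le b$ if $x_1$ has only one neighbour in $R$. Also
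$2e(R,P)\le2\beta|R|+2(\alpha-\beta)\le(\alpha+\beta)|R|$.
If $j=1$, then $R=K_2$, or $R$ is a star whose centre is the only neighbour of $x_1$ in $R$. If $j\ge2$, then $R$ has no cycle longer than $j+1$, so $2e(R)<(j+1)|R|$ by Theorem \ref{thm:cycle}. Therefore
\begin{equation}\label{eq:rho}
2\rho\le\alpha+b+2\ \text{ if } j=1,\qquad 2\rho<\alpha+b+j+2\ \text{ if } j\ge2.
\end{equation}
Counting vertices gives $p\ge2\alpha+b+2j+1$. As $b\le\alpha-1$, we get $2p\ge3(\alpha+b)+4j+3$. So the integers on the right of \eqref{eq:rho} are at most $(2p-1)/3$ and $(2p+1)/3$, respectively. This proves the first assertion.

Let $i,i'\ge1$ and $i+i'\le j+2$. The subpath $v_i\dots v_{p+1-i'}$ contains $x_1$ and omits at most $j$ vertices of $P$. Its vertex set has no Hamilton cycle, for we could open the cycle at $x_1$ and append $j+1$ vertices of $R$. In particular its ends are non-adjacent. When $i+i'=j+2$, the two ends together have at least $p-j-1$ non-neighbours inside the subpath by Lemma \ref{lem:ore}, and $(i-1)+(i'-1)=j$ more outside it. So $\bar d(v_i)+\bar d(v_{p+1-i'})\ge p-1$.

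Consider the $j-1$ such pairs with $i,i'\ge2$, the $\alpha+1$ first vertices of the gaps, and the $b+2$ last vertices of the long gaps. These $\alpha+b+2j+1$ vertices are distinct, and by Lemma \ref{lem:pairs} the average of $\bar d$ over them is at least $(p-1)/2$. By \eqref{eq:rho} there are at least $2\rho+1$ of them.
\end{proof}

\begin{lemma}\label{lem:single}
Let $R=\{u\}$ and $\deg u=s$. Suppose that $R$ has $q$ long gaps, and let $Z$ be the set of the $z=s+1-q$ vertices forming the other gaps. Then every vertex of $Z$ has degree at most $s$, and
\[
\bar e\ge
\begin{cases}
s(p-1-s)-\binom s2&\text{if }q\le1,\\[2pt]
z(p-1-s)-\binom z2+q\left(\frac{p-1}{2}-z\right)&\text{if }q\ge2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Replacing a vertex of $Z$ by $u$ gives another longest path, so the degree bound follows from the choice of $P$. Hence any $i$ vertices of $Z$ meet at least $i(p-1-s)-\binom i2$ non-edges of $V(P)$. This settles the case $q\le1$. If $q\ge2$, the sum of $\bar d$ over the $2q$ ends of long gaps is at least $q(p-1)$ by Lemma \ref{lem:pairs}. So at least $\frac12(q(p-1)-2qz)$ non-edges avoid $Z$.
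\end{proof}

\section{Several estimates and a lemma}\label{sec:num}

In this section $F\ne mP_3$ and $d\ge1$. We regard $\sigma_F(x)=dx-\binom{d+1}2+\eps$ as a linear function of a real variable. It satisfies
\begin{equation}\label{eq:diff}
\binom x2-\sigma_F(x)=\binom{x-d}{2}-\eps.
\end{equation}
Define $\nu$ by $\sigma_F(N-1+\nu)=\binom{N-1}2$. By \eqref{eq:diff}, $d\nu=\binom{d+r+1}{2}-\eps$, that is,
\begin{equation}\label{eq:nu}
\nu=\frac{d+1}2+r+\theta=\frac{N+3r}{4}+\theta,\qquad\text{where }\ \theta=\frac1d\left(\binom{r+1}2-\eps\right).
\end{equation}
For $r\ge2$, let $2a+1$ be the smallest odd $k_i$. Then $N\ge(2a+1)r$ and $d\ge ar-\eps$. If $a=1$, then $d\ge r$ because $F\ne mP_3$.

\begin{proposition}\label{prop:basic}
If $r\ge2$ and $a\ge2$, then
\[
\theta\le\frac{3r}{4a},\qquad \nu\le\frac N4+\frac{9r}8<\frac N2,\qquad N\le3d+1,\qquad 4d\nu\le(2d+1)(N-2).
\]
\end{proposition}

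\begin{proof}
We have $\theta\le\frac{r+1}{2a}$ if $\eps=0$, and $\theta\le\frac{(r+2)(r-1)}{a(2r-1)}$ if $\eps=1$. Both bounds are at most $\frac{3r}{4a}$. The next two assertions follow from \eqref{eq:nu}, $N\ge5r$ and $d\ge2r-1\ge r+1$. Finally,
\[
(2d+1)(N-2)-4d\nu=2d(d-r)-2r^2-r+4\eps,
\]
which is at least $2r^2-r$ if $\eps=0$, and at least $(2r-3)(r-2)$ if $\eps=1$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $r\ge2$, let $0\le h\le a-1$ be an integer, and suppose that $\delta:=d-a-h\ge1$. Put
\[
\Delta=\left(\delta-\tfrac12\right)(\nu+h)-\binom{\delta+r}{2}+\eps.
\]
Then $\Delta>0$ if $a\ge2$, and $\Delta>-1$ if $a=1$.
\end{proposition}

\begin{proof}
Since $\binom{\delta+r}2-\eps=\binom\delta2+\delta r+d\theta-r$, equation \eqref{eq:nu} gives
\[
\Delta=\frac\delta4+\left(\delta-\frac12\right)\frac{a+1+3h}{2}+\frac r2-\left(a+h+\frac12\right)\theta.
\]
If $a=1$, then $h=0$, $\delta\ge r-1$ and $\theta\le(r+1)/2$, so $\Delta\ge r-5/2$. If $a\ge2$, then $\delta\ge\max\{1,2r-4\}\ge r/2$, and hence $\delta-\frac12\ge r/4$. By Proposition \ref{prop:basic},
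\[
\Delta\ge\frac r8+\frac{3r}{8}(1+h)+\frac r2-\frac{15r}{16}-\frac{3rh}{8}=\frac r{16}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $n\ge N-1$. If a new vertex $u$ is joined to a vertex $v$ outside the kernel of $S_F(n)$, then the resulting graph contains $F$.
\end{lemma}

\begin{proof}
If $\eps=0$, begin an even component of $F$ with $uv$. If $\eps=1$, let $v'v''$ be the edge outside the kernel, and take a component of order at least five. Begin it with $uv'v''$ if $v=v'$ (and symmetrically if $v=v''$). Otherwise begin it with $uvxv'v''$, where $x$ is in the kernel. In each case continue alternately inside and outside the kernel. This embeds some $P_{k_i}$ using $\lfloor k_i/2\rfloor-1$ kernel vertices. Embed every other $P_{k_j}$ as an alternating path with $\lfloor k_j/2\rfloor$ kernel vertices.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (assuming Theorem \ref{thm:conn})}\label{sec:red}

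The reduction to components follows the scheme of \cite{YZ21}. By Theorem \ref{thm:P3} we may assume that $F\ne mP_3$. Let $G$ be an $F$-free graph of order $n$ with
$e(G)\ge\max\{c_1(n),\dots,c_m(n),\sigma_F(n)\}$.
It suffices to show that $G$ is one of the listed graphs. We use induction on $m$, the case $m=1$ being trivial.

Put $k=k_m$ and, in this section only, $a=\lfloor k/2\rfloor$. Write $F=F_0\cup P_k$, and let $d_0<d$ be the parameter of $F_0$. Then
\[
\sigma_F(n)-\sigma_{F_0}(n)\ge n-d_0-1-\lfloor(n-d_0)/2\rfloor>0.
\]
So if $G$ is $F_0$-free, we are done by induction.

Otherwise fix a copy of $F_0$, and let $G_1,\dots,G_j$ be the components of $G$ that meet it. Put $n_\alpha=|G_\alpha|$. Let $L_\alpha=\sum k_i$ and $A_\alpha=\sum\lfloor k_i/2\rfloor$, summed over the paths of the copy lying in $G_\alpha$. Then $k\le L_\alpha\le3A_\alpha$. Let $F_\alpha$ consist of these paths and $P_k$. Then $G_\alpha$ is $F_\alpha$-free, and all other components of $G$ are $P_k$-free.

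The function $f(x)=\ex(x,P_k)$ is superadditive, and $f(x+1)-f(x)\le k-2$ by Theorem \ref{thm:path}. Hence
\begin{equation}\label{eq:mono}
\binom x2+f(n-x)<c_m(n)\qquad\text{for }k\le x<N-1.
\end{equation}
Also $f(x)<dx$ for $x>0$, since $d\ge a$.

\medskip
\noindent{\bf Case 1.} $j=1$.

If $n_1\le N-1$, then \eqref{eq:mono} shows that $G=K_{N-1}\cup H$ with $H\in\Ex(n-N+1,P_k)$. Suppose that $n_1\ge N$. From $e(G_1)\ge e(G)-f(n-n_1)$ we get $e(G_1)\ge\binom{N-1}2$ and $e(G_1)\ge\sigma_F(n_1)$, and the latter is strict unless $n_1=n$. By Theorem \ref{thm:conn}, $G=S_F(n)$.

\medskip
\noindent{\bf Case 2.} $j\ge2$.

By Theorems \ref{thm:conn} and \ref{thm:P3}, for each $\alpha$ we can choose one of the following alternatives, which also defines $\mu_\alpha$:
\begin{itemize}
\item[(i)] $\mu_\alpha=\min\{n_\alpha,L_\alpha+k-1\}$ and $e(G_\alpha)\le\binom{\mu_\alpha}2+f(n_\alpha-\mu_\alpha)$;
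\item[(ii)] $\mu_\alpha=n_\alpha\ge L_\alpha+k$ and $e(G_\alpha)\le\sigma_{F_\alpha}(\mu_\alpha)$.
\end{itemize}
As $G_\alpha$ is $P_{L_\alpha+k}$-free, in both cases
\[
e(G_\alpha)\le b_\alpha+f(n_\alpha-\mu_\alpha),\qquad\text{where }\ b_\alpha=\tfrac12\mu_\alpha\min\{\mu_\alpha-1,\ L_\alpha+k-2\}.
\]
Assume that $\mu_1$ is the largest $\mu_\alpha$, and put $n_0=n-\sum_\alpha\mu_\alpha$.

Suppose that $G_1$ is of type (i), and put $x=\mu_1+\sum_{\alpha\ge2}L_\alpha\le N-1$. Since $b_\alpha<L_\alpha\mu_1$ and $n_0\le n-x$, we get $e(G)<\binom x2+f(n-x)\le c_m(n)$, a contradiction.

Suppose that $G_1$ is of type (ii). The parameter of $F_1$ is $d_1=A_1+a-1\ge a$, and $A:=\sum_{\alpha\ge2}A_\alpha=d-d_1$. For $\alpha\ge2$ put $t_\alpha=\mu_\alpha-A_\alpha<\mu_1$. Then
\[
b_\alpha\le\binom{A_\alpha}2+\left(2A_\alpha+a-\tfrac12\right)t_\alpha\le\binom{A_\alpha}2+\left(A_\alpha+d-\tfrac12\right)t_\alpha.
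\]
Indeed, for $\mu_\alpha\le3A_\alpha+2a$ the first inequality follows by expanding $\binom{A_\alpha+t_\alpha}{2}$. Beyond this value the bound $b_\alpha\le(3A_\alpha+2a-1)\mu_\alpha/2$ grows more slowly than the middle expression. Put $\phi=d_1\mu_1-\binom{d_1+1}2$, so that $e(G_1)\le\phi+\mu_1/2$. We have
\[
\sigma_F(n)=\phi+d\Bigl(n_0+\sum_{\alpha\ge2}t_\alpha\Bigr)+A\mu_1+\binom A2+\eps.
\]
Consequently
\[
\sigma_F(n)-e(G)\ge\sum_{\alpha\ge2}\Bigl(A_\alpha(\mu_1-t_\alpha)+\frac{t_\alpha}2\Bigr)-\frac{\mu_1}2\ge\frac{\mu_1-t_2}{2}>0,
\]
a contradiction. This proves Theorem \ref{thm:main}.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor}]
Put $y=n-N+1>N$. By \eqref{eq:nu} and Proposition \ref{prop:basic}, $y>2\nu$. Also $k-2\le d$, and $c_i(n)$ increases with $i$. So for all $i$,
\[
c_i(n)\le\binom{N-1}2+\frac{dy}2<\binom{N-1}2+d(y-\nu)=\sigma_F(n).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:conn}}\label{sec:conn}

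Let $(F,G)$ be a counterexample with $r$ minimum and, subject to this, with $n$ minimum. Clearly $F\ne P_2$, so $d\ge1$. Choose $P$ as in Section \ref{sec:tools}, and put
\[
t=N-p\ge1,\qquad y=n-N+1\ge1.
\]
The right side of \eqref{eq:hyp} equals $\binom{N-1}2+d\max\{y-\nu,0\}$. Hence for all real $\alpha$ and $\lambda$,
\begin{equation}\label{eq:lin}
e(G)\le\alpha+\lambda y,\ \ 0\le\lambda\le d\quad\Longrightarrow\quad\alpha+\lambda\nu\ge\binom{N-1}2=\sigma_F(N-1+\nu).
\end{equation}
An isolated vertex of $G-P$ is \emph{high} if its degree in $G$ exceeds $d$, and \emph{low} otherwise. There are $t-1+y$ vertices outside $P$, and by Lemma \ref{lem:greedy} at most $t-1$ of them are high. Note that
\begin{equation}\label{eq:t}
\binom p2+\frac{(t-1)(p-1)}2=\binom{N-1}2-\frac{(t-1)(N-1)}2.
\end{equation}

\begin{claim}\label{cl:count}
Suppose that $N\le3d+1$ and $4d\nu\le(2d+1)(N-2)$. Then there is a low vertex $u$, of degree $s$ and with $q$ long gaps, such that $w:=N-2-2s-q\ge0$ and
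\begin{align}
\nu&\ge N-\tfrac32(s+1)&&\text{if }q\le1,\label{eq:q1}\\
3r+4\theta&\ge3q+w+2q/s&&\text{if }q\ge2.\label{eq:q2}
\end{align}
\end{claim}

\begin{proof}
Among the components of $G-P$ other than high vertices, choose $R$ with $\lambda=\rho(R)$ maximum. Since $3\le p\le3d$, Lemma \ref{lem:big} gives $\lambda\le\min\{d,(p-1)/2\}$, and $\lambda<d$ if $|R|\ge2$. Thus
$e(G)\le\binom p2-\bar e+(t-1)(p-1)/2+\lambda y$.
By \eqref{eq:lin} and \eqref{eq:t},
\[
\lambda\nu\ge\bar e+(t-1)(N-1)/2.
\]
The lower bounds for $\bar e$ in Lemmas \ref{lem:big} and \ref{lem:single} are linear in $p$, with slope at most $(N-1)/2$. So $\lambda\nu$ is at least the value of the relevant bound at $p=N-1$. If $|R|\ge2$, this gives the contradiction
\[
\lambda\nu\ge\frac{(2\lambda+1)(N-2)}4>\lambda\,\frac{(2d+1)(N-2)}{4d}\ge\lambda\nu.
\]
So $R=\{u\}$ and $\lambda=s$. We have $w\ge0$ because $N-1\ge p\ge2s+1+q$. For $q\le1$ we obtain \eqref{eq:q1} directly. For $q\ge2$, using $q\le s+1$, we obtain
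\[
2s\nu\ge(s+1)(s+2q+2w)-q(w+1)\ge s(s+2q+w+1)+q=\frac s2(N+3q+w)+q.
\]
By \eqref{eq:nu} this is \eqref{eq:q2}.
\end{proof}

\subsection{At most one odd path}

Suppose that $r=0$ or that $F$ is a single odd path. Then $G$ is $P_N$-free, $S_F(n)=S_{P_N}(n)$ and $\theta=0$. If $d=1$, the two graphs in Theorem \ref{thm:kop} coincide. If $d\ge2$, then $\nu<N-3$, so by \eqref{eq:lin}
\[
e(G)>\binom{N-1}2+y-(N-3)=\binom{N-2}2+n-N+2.
\]
In both cases Theorem \ref{thm:kop} gives $G=S_F(n)$.

Suppose that $r=1$ and $\eps=0$, so that $N=2d+3$. If $G$ is $P_{N-1}$-free, the previous paragraph gives $G=S_{P_{N-1}}(n)=S_F(n)$. So $p=2d+2$. If $d=1$, then $P$ and any outside vertex with a neighbour on $P$ give $F=P_3\cup P_2$. Thus $d\ge2$, and Claim \ref{cl:count} applies because $2(d+1)(d+2)\le(2d+1)^2$. As $\theta=1/d$, inequality \eqref{eq:q2} is impossible, and \eqref{eq:q1} forces $s=d$.

Therefore $u$ has exactly one long gap, say $v_{2i+1}v_{2i+2}$. Its neighbours are the vertices of even index before this gap and those of odd index after it. Let $2c$ be the total order of the even components of $F$. Embed them in a subpath $v_{2j+1}\dots v_{2j+2c}$ containing the long gap. The rest of $P$ forms a path together with $u$, and this is the odd component. So $F\subseteq G$, a contradiction.

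\medskip

From now on $r\ge2$. Let $k=2a+1$ be the smallest odd $k_i$, and write $F=F'\cup P_k$. The forest $F'$ has parameters $d-a$, $r-1$ and $\eps$, and not all of its components are $P_3$. Put $E=N-k-1$ and $n'=n-k=E+y$. For all real $x$,
\begin{equation}\label{eq:split}
\sigma_F(x+k)=\sigma_{F'}(x)+\binom a2+ax+(a+1)d.
\end{equation}
Call $B\subseteq V(G)$ \emph{good} if $G[B]$ is connected and $G-B$ contains $P_k$. A good set is $F'$-free. By the minimality of $r$, it satisfies one of the following:
\begin{itemize}
\item[(K)] $e(B)\le\binom{\min\{|B|,E\}}2$;
\item[(S)] $|B|>E$ and $e(B)\le\sigma_{F'}(|B|)$, with equality only if $G[B]=S_{F'}(|B|)$.
\end{itemize}
If $e(G)=\sigma_F(n)$, then \eqref{eq:hyp} gives $y\ge\nu\ge a+2$. So Lemma \ref{lem:rigid} applies to $S_F(n-a-1)$ in that case.

\subsection{The case $a=1$}

Here $d\ge r\ge2$, so $p\le3d+1$.

\begin{claim}\label{cl:loss}
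If $B$ is good and $g=n'-|B|$, then $e(G)-e(B)>n+2d-4+g/2$.
\end{claim}

\begin{proof}
Suppose not. If (S) holds, then \eqref{eq:split} gives $e(G)<\sigma_F(n)$. If (K) holds, then $e(B)+g/2\le\binom E2+y/2$, so
\begin{equation}\label{eq:a1}
e(G)\le\binom E2+E+2d-1+\frac{3y}2.
\end{equation}
By \eqref{eq:split} and \eqref{eq:diff}, the value of the right side at $y=\nu$ is $\binom{N-1}2-\Delta-1$, where $\Delta>-1$ is as in Proposition \ref{prop:key}. This contradicts \eqref{eq:lin}.
\end{proof}

\begin{claim}\label{cl:end}
Let $Q$ be a copy of $P_3$, and let $W\supseteq Q$ be such that $W\setminus Q$ is nonempty and connected. Suppose that each vertex outside $W$ has at most one neighbour in $Q$, and that no path of order three in $G-W$ starts at a neighbour of $Q$. Then more than $|W|+2d-4$ edges of $G[W]$ meet $Q$.
\end{claim}

\begin{proof}
Let $B$ be the component of $G-Q$ containing $W\setminus Q$. Every other component $K$ is a star, and if $|K|\ge3$ then only its centre has a neighbour in $Q$. So at most $3|K|/2$ edges meet $K$. Apart from the edges of $G[W]$ meeting $Q$, at most $n-|W|+(n'-|B|)/2$ edges therefore lie outside $G[B]$. Apply Claim \ref{cl:loss}.
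\end{proof}

\begin{claim}\label{cl:small}
Every component of $G-P$ has at most two vertices.
\end{claim}

\begin{proof}
Suppose that $|R|\ge3$. Let $T=z_1\dots z_j$ be a longest path in $R$ whose first vertex has a neighbour on $P$. If $j=2$, then $R$ is a star and only its centre has neighbours on $P$. Then fewer than $n$ edges meet $R$, contrary to Claim \ref{cl:loss} with $B=V(G)\setminus R$.

So $j\ge3$, and Claim \ref{cl:end} applies to $Q=z_{j-2}z_{j-1}z_j$ and $W=P\cup T$. Since $P$ is longest, $p\ge2j+1$, and the first $j-2$ and last $j-2$ vertices of $P$ have no neighbour in $Q$. If $v_i$ has a neighbour in $Q$, then $v_{i+1}$ has none. If $v_i$ has at least two, then $v_{i+2}$ has none either. Hence $e(Q,P)\le p-2(j-2)+2$. So at most $3j-6+e(Q,P)\le|W|$ edges of $G[W]$ meet $Q$, a contradiction.
\end{proof}

\begin{claim}\label{cl:disj}
$G-P$ has no edge, and no two low vertices have a common neighbour.
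\end{claim}

\begin{proof}
Suppose not. By Lemma \ref{lem:big}, a component $K_2$ of $G-P$ meets at most $2d$ edges. So there is a copy $Q$ of $P_3$ with vertex set $\{v_i\}\cup L$, where $L$ is a union of components of $G-P$ and meets at most $2d$ edges. Choose $Q$ so that $L$ meets as few edges as possible. By symmetry let $2\le i\le(p+1)/2$.

Suppose that $i\ge3$ and that no edge joins the two parts of $P-v_i$. The number of edges of $G[P]$ meeting $v_1v_2v_3$ is at most $p$ if $i=3$, and at most $3i-6\le p+2d-4$ if $i\ge4$. This contradicts Claim \ref{cl:end} with $W=P$.

So let $B$ be the component of $G-Q$ containing $v_p$. Every other component of $G-Q$ is $\{v_1\}$ or a component of $G-P$ whose only neighbour is $v_i$. Each has at most two vertices. By Claim \ref{cl:loss}, $L$ meets exactly $2d$ edges and $v_i$ is adjacent to every vertex of $G-Q$. None of the other components is $K_2$, since it would meet at most $3<2d$ edges, contrary to the choice of $L$. Therefore $e(G)=e(B)+n'+2d$.

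If (K) holds, then $e(G)\le\binom E2+E+2d+y$. At $y=\nu$ this is smaller than the right side of \eqref{eq:a1}, so it contradicts \eqref{eq:lin}. Hence (S) holds. By \eqref{eq:hyp} and \eqref{eq:split}, we get $e(G)=\sigma_F(n)$ and $G-L=S_F(n-2)$. By Lemma \ref{lem:rigid}, all neighbours of $L$ in $G-L$ lie in the kernel. As $L$ meets $2d$ edges, one of its vertices is adjacent to the whole kernel. Applying Lemma \ref{lem:rigid} to the other vertex gives $G=S_F(n)$, a contradiction.
\end{proof}

Let $I\neq\emptyset$ be the set of indices $i$ such that $v_i$ has a low neighbour. By Claim \ref{cl:disj} and \eqref{eq:t},
\[
e(G)\le\binom{N-1}2-\frac{(t-1)(N-1)}2-\bar e+|I|.
\]
For $i\in I$, neither $v_1v_{i+1}$ nor $v_{i-1}v_p$ is an edge, since $P$ is longest. So $\bar e\ge|I|$, with strict inequality unless $p=3$, in which case $t>1$. Thus $e(G)<\binom{N-1}2$, contradicting \eqref{eq:hyp}.

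\subsection{The case $a\ge2$}

By Proposition \ref{prop:basic}, Claim \ref{cl:count} applies. Take $u,s,q,w$ as there, and $Z,z$ as in Lemma \ref{lem:single}. If $y\ge\nu+1$, then the connected graph $G-u$ satisfies \eqref{eq:hyp}. By the minimality of $n$ it is $S_F(n-1)$, and so $s=d$. Lemma \ref{lem:rigid} then gives $G=S_F(n)$. Hence
\begin{equation}\label{eq:y}
y<\nu+1.
\end{equation}

\begin{claim}\label{cl:cheap}
$G$ has a path $Q=u_0x_1u_1\dots x_au_a$ in which every $u_i$ has degree at most $d$.
\end{claim}

\begin{proof}
Suppose not. All vertices of $Z\cup\{u\}$ have degree at most $d$. The long gaps split $Z$ into $q+1$ \emph{runs}, some of which may be empty. Suppose that two runs contain at least $a$ vertices in total. Take $i$ consecutive vertices of the earlier run with their successors on $P$, and $a-i$ consecutive vertices of the later run with their predecessors. Joining these subpaths through $u$ gives $Q$. So any two runs contain at most $a-1$ vertices in total.

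If $q=1$, this gives $s\le a-1$. The same holds if $q=0$, since otherwise we may take $Q=v_1\dots v_{2a}u$. In both cases \eqref{eq:q1} gives $\nu\ge N-3a/2>N/2$, contrary to Proposition \ref{prop:basic}.

So $q\ge2$, and \eqref{eq:q2} gives
\begin{equation}\label{eq:runs}
3q+w+2q/s\le3r(1+1/a).
\end{equation}
Recall that $s=z+q-1$ and $2s+q+w=N-2\ge kr-2$.

If $a=2$, then $z\le1$ and $s\le q$. The left side of \eqref{eq:runs} is then at least $N\ge5r$.

If $a=3$, then $z\le q+1$ and $s\le2q$. The left side is then at least $\frac35(7r-2)+1>4r$.

If $a\ge4$, then $z\le(a-1)(q+1)/2$, so $(a+2)q+w\ge kr-(a-1)\ge\frac32(a+1)r$. Hence
\[
3q+w\ge\frac{9(a+1)r}{2(a+2)}\ge3r\left(1+\frac1a\right).
\]
Each case contradicts \eqref{eq:runs}.
\end{proof}

Put $L=\{u_0,\dots,u_a\}$ and $X=\{x_1,\dots,x_a\}$. Let $A$ be a largest component of $G-Q$, and let $O$ be the union of the other components.

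\medskip
\noindent{\bf Case 1.} Some component $K$ of $O$ contains $P_k$.

Then $F\ne2P_k$, so $d\ge2a$. Also $2|K|\le n'$, and $G-K$ is connected. Choose a copy $Q'$ of $P_k$ in $K$ so that the component $B$ of $G-Q'$ containing $G-K$ is as large as possible. The set $B$ is good.

The other $g=n'-|B|\le|K|-k$ vertices of $G-Q'$ span no $P_k$, since deleting such a path would leave $B\cup Q'$ connected. A vertex of $L$ has at most $\min\{k,d-1\}$ neighbours in $Q'$. At most $\binom k2+k(|K|-k)+ka=k(|K|-1)$ further edges meet $Q'$. So
\begin{equation}\label{eq:case1}
e(G)\le e(B)+\left(a-\tfrac12\right)g+k(|K|-1)+(a+1)\min\{k,d-1\}.
\end{equation}

Suppose that (S) holds. If $G[B]=S_{F'}(|B|)$, then each vertex of $L$ has at least $d-a$ neighbours in $B$. It thus has at most $a$ in $Q'$, and \eqref{eq:case1} is strict. Otherwise the inequality in (S) is strict. Put $f=\max\{d-k,1\}$. Using $d-a\ge a$, $k(|K|-1)\le an'+|K|-k$ and \eqref{eq:split}, we get
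\[
e(G)<\sigma_F(n)+|K|-k-\binom a2-(a+1)f.
\]
Hence $|K|\ge k+2+3f$. On the other hand $d\le k+f$, and $r\le\lfloor(d+1)/a\rfloor\le3+\lfloor f/2\rfloor\le f+2$. By \eqref{eq:y}, \eqref{eq:nu} and $\theta\le3r/8$,
\[
2|K|<N-k+\nu\le\frac52(d+1)+\frac{19r}8-k\le\frac{3k}2+\frac{39f}8+\frac{29}4<2(k+2+3f),
\]
a contradiction.

Suppose that (K) holds. Then \eqref{eq:case1} gives
\[
e(G)\le\binom E2+\frac{3k-2}4(E+y)+\frac k2,
\]
and $(3k-2)/4\le2a\le d$. By \eqref{eq:lin} we obtain $(3k-2)\nu\ge(k+2)N+k^2-7k-2$. Since $\nu\le N/4+9r/8$, it follows that
\[
\frac{r(2k^2-7k+18)}8+\frac{(k+10)(N-kr)}4+k^2-7k-2\le0.
\]
This is false for $k\ge7$. For $k=5$ it reads $33r/8+15(N-5r)/4\le12$. This is false too, because either $r\ge3$, or $r=2$ and $N\ge12$.

\medskip
\noindent{\bf Case 2.} $O$ is $P_k$-free (possibly empty).

For $v\in O$ put $\omega(v)=e(v,X)+\ell_O(v)/2$. Let $\lambda$ be the maximum of $a$ and all the $\omega(v)$. Then $2\lambda$ is an integer and $a\le\lambda\le2a-\frac12$. By Lemma \ref{lem:rooted}, at most $\lambda|O|$ edges of $G-L$ meet $O$. Put
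\[
h=\lfloor\lambda-a\rfloor\le a-1,\qquad b=a-h,\qquad\delta=d-a-h.
\]

\begin{claim}\label{cl:reroute}
$|A|\ge2(\lambda-a)+1$, and there is $X'\subseteq X$ with $|X'|=b$ such that $G[L\cup X'\cup O]$ contains $P_k$.
\end{claim}

\begin{proof}
This is clear if $\lambda=a$. Otherwise take $v$ with $\omega(v)=\lambda\ge a+\frac12$, and put $\ell=\ell_O(v)$. Then $2(\lambda-a)\le\ell\le2a-1$, and $|A|\ge\ell+1$ by the choice of $A$. Put $c=a-\lfloor\ell/2\rfloor$, so that $1\le c\le b$. The vertex $v$ has $\lambda-\ell/2\ge c$ neighbours in $X$, so it has a neighbour $x_i$ with $i\le a-c+1$. A path of order $\ell+1$ in $O$ ending at $v$, followed by $x_iu_i\dots x_{i+c-1}u_{i+c-1}$, has at least $k$ vertices.
\end{proof}

\noindent{\bf Subcase 2.1.} $\delta\ge1$.

Then $d-\lambda\ge\delta-\frac12>0$. Let $B$ be the component of $G[A\cup(X\setminus X')]$ containing $A$, and put $\mu=|B|$. By Claim \ref{cl:reroute}, $B$ is good. A vertex of $X\setminus(X'\cup B)$ has no neighbour in $A$ and fewer than $\lambda$ neighbours in $X$. Therefore
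\begin{equation}\label{eq:case2}
e(G)\le(a+1)d+e(B)+b\mu+\binom b2+\lambda(n-a-1-\mu-b).
\end{equation}

Suppose that (S) holds. Then $\mu+b>d$, and so
\[
e(B)+b\mu+\binom b2\le(d-h)(\mu+b)-\binom{d-h+1}2+\eps\le\sigma_F(\mu+b),
\]
where the last inequality is strict unless $h=0$. As $\lambda<d$, \eqref{eq:case2} gives $e(G)\le\sigma_F(n)$, so equality holds throughout. Hence $h=0$, $O=\emptyset$ and $G-L=S_F(n-a-1)$, and $L$ is an independent set of vertices of degree $d$. By Lemma \ref{lem:rigid}, $G=S_F(n)$, a contradiction.

Suppose that (K) holds, and substitute its bound into \eqref{eq:case2}. The resulting function of $\mu$ is non-increasing for $\mu\ge E$, since $b\le\lambda$. For $|A|\le\mu<E$ its increments $\mu+b-\lambda$ are positive, by Claim \ref{cl:reroute}. So
\[
e(G)\le(a+1)d+\binom{E+b}2+\lambda(y+h).
\]
Now $\sigma_F(N-1+\nu)=\sigma_F(E+b)+d(a+1+h+\nu)$ and $E+b-d=\delta+r$. By \eqref{eq:lin} and \eqref{eq:diff},
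\[
\binom{\delta+r}2-\eps\ge(d-\lambda)(\nu+h)\ge\left(\delta-\tfrac12\right)(\nu+h),
\]
contrary to Proposition \ref{prop:key}.

\medskip
\noindent{\bf Subcase 2.2.} $\delta\le0$.

Then $d=2a-1$, $h=a-1$ and $F=2P_k$. So $E=2a$ and $\nu=a+2+2/d$, and \eqref{eq:y} gives $n'\le3a+3$. By Claim \ref{cl:reroute}, $|A|\ge2a-1$, and hence $|O|\le a+4$.

Some $v\in O$ has $\omega(v)\ge2a-1$. It is adjacent to all of $X$, and $\ell_O(v)\ge2a-2$. So both $O\cup\{u_0,x_1\}$ and $O\cup\{x_a,u_a\}$ contain $P_k$. Consequently the graphs
\[
H_1=G[A\cup Q]-\{u_0,x_1\}\qquad\text{and}\qquad H_2=G[A\cup Q]-\{x_a,u_a\}
\]
are $P_k$-free. If $v'\in A$ has $c$ neighbours in $X\setminus\{x_1\}$, then $H_1$ has a path of order $\ell_A(v')+1+2c$. So $c+\ell_A(v')/2\le a-\frac12$. If $v'$ is adjacent to $x_1$, then $H_2$ has a path of order $\ell_A(v')+2a-1$, so $A$ is a star with centre $v'$. Thus $x_1$ has at most one neighbour in $A$. By Lemma \ref{lem:rooted},
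\[
e(G)\le(a+1)d+\binom a2+\left(a-\tfrac12\right)|A|+1+\left(d+\tfrac12\right)|O|.
\]
Here $\sigma_F(n)=(a+1)d+dn'+1$. Therefore
\[
e(G)-\sigma_F(n)\le\binom a2+\frac{|O|}2-\left(a-\tfrac12\right)|A|\le\frac{a^2+4-(2a-1)^2}2<0.
\]
This contradicts \eqref{eq:hyp} and proves Theorem \ref{thm:conn}.\hfill$\square$

\end{document}
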